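\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\hia}{\mathfrak{hia}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}

\title[Hereditary interval algebras]{Short Proofs of Three Theorems on
Hereditary Interval Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hru\v{s}\'ak, Mart\'inez-Ranero and Ramos-Garc\'ia described combinatorially
the least size $\hia$ of a $\sigma$-centered interval algebra that has a
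non-interval subalgebra. They showed that $\hia$ can exceed $\bb$, and found
an uncountable hereditary interval algebra in ZFC. We give short proofs of
the three results. The first needs a small correction in a definition, and we
show that the correction cannot be avoided. We also prove that
$\mathfrak s\leq\hia$.
\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra generated by a chain is called an \emph{interval algebra},
and it is \emph{hereditary} when each of its subalgebras is again generated
by a chain. M.~Bekkali and S.~Todor\v{c}evi\'c \cite{BeTo} proved that
hereditary interval algebras are $\sigma$-centered. An example of J.~Nikiel,
S.~Purisch and L.~B.~Treybig \cite{NPT} shows that this condition is not
sufficient. The following cardinal was named by M.~Hru\v{s}\'ak,
C.~A.~Mart\'inez-Ranero and U.~A.~Ramos-Garc\'ia \cite{HMR}.

\begin{defn}
$\hia$ is the least size of a $\sigma$-centered interval algebra which is not
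hereditary.
\end{defn}

Bekkali and Todor\v{c}evi\'c showed that $\bb\leq\hia$ and asked whether
equality holds. The answer given in \cite{HMR} passes through the Cantor set.
We write concatenation as juxtaposition, and $Q$ denotes the set of
eventually constant elements of $2^\omega$. The \emph{$G_\delta$-closure} of
$A\subseteq 2^{<\omega}$ is
$\pi(A)=\{x\in 2^\omega\colon \exists^\infty n\ x\res n\in A\}$.

\begin{defn}\label{adequate}
The \emph{flanks} of $s\in 2^{<\omega}$ are the sequences $s01^m$ and $s10^m$
with $m\geq 1$. A set $A\subseteq 2^{<\omega}$ is \emph{adequate} if it
contains infinitely many flanks of every $s$.
\end{defn}

We give new proofs of the main results of \cite{HMR} (Theorems 1.5--1.7
there; all references are to the arXiv version).

\begin{thm}\label{main1}
$\hia$ is the least size of a set $X\subseteq 2^\omega\setminus Q$ which
meets $\pi(A)$ for every adequate $A$.
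\end{thm}

\begin{thm}\label{main2}
For every regular uncountable $\kappa$, it is consistent that $\bb=\aleph_1$
and $\hia=\kappa$.
\end{thm}

\begin{thm}\label{main3}
ZFC proves that some interval algebra of size $\aleph_1$ is hereditary.
\end{thm}

Definition \ref{adequate} differs by one digit from the one printed in
\cite{HMR}, which has $s1^m,s0^m$ in place of $s01^m,s10^m$. With our
definition, Theorem \ref{main1} is exactly the equality $\hia=\nu$ to which
Sections 2 and 3 of \cite{HMR} are devoted (see Lemma \ref{translate}). With
the printed definition it is consistently false (Proposition \ref{digit}).
The statements of Theorems \ref{main2} and \ref{main3} are unchanged.

\medskip

Several ideas are inherited. The counterexample in Section 2 is that of
\cite{NPT} and \cite{HMR}. The plan of covering a generating pseudotree by
countably many chains, and moving side branches to nearby places of a chain,
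comes from \cite{BeTo}. One-sided intervals, the insertion of copies of
$\zz$, the shape of the forcing and the use of a $\lambda'$-set come from
\cite{HMR}.

The simplifications are the following. For the upper bound we only look at a
neighbour of each isolated point; this replaces a twelve-case definition and
the analysis that follows it. For the lower bound we write down a chain of
clopen sets by one formula, so that quotient spaces, branching paths,
comparisons of topologies and inverse limits all disappear. For the forcing,
a compactness argument replaces the verification of softness in the sense of
\cite{Br}. No result of \cite{BeTo} or \cite{HMR} is used. Beyond basic
facts, we quote only the usual preservation theorem for finite support
iterations and, for Theorem \ref{main3}, the existence of an uncountable
$\lambda'$-set.

\medskip

Sections 2 and 3 prove Theorem \ref{main1}. Section 4 proves Theorem
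\ref{main2} and the inequality $\mathfrak s\leq\hia$, which answers
\cite[Problem 6.2]{HMR}. Section 5 proves Theorem \ref{main3}. Section 6,
which the proofs do not depend on, treats the printed definition, and Section
7 records a problem.

\medskip

A set \emph{separates} two points if it contains exactly one of them, and a
family does so if one of its members does. A family of clopen sets which
separates all points of a Stone space generates its clopen algebra. The Stone
space of an interval algebra is a compact linearly ordered space
\cite[\S15]{Ko}. In such a space a \emph{jump} is a pair of adjacent points,
and $\partial a$ is the set of jumps separated by the clopen set $a$. Since
$a$ is a finite union of clopen intervals, $\partial a$ is finite and
determines $a$ up to complementation.

\section{The upper bound}

\begin{defn}
A \emph{selector} is a function $\varphi$ which assigns to each
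$s\in 2^{<\omega}$ a flank of $s$. A set $X\subseteq 2^\omega$ is \emph{thin}
if there is a selector $\varphi$ such that each $x\in X$ extends $\varphi(s)$
for only finitely many $s$. Let $\theta$ be the least size of a set which is
not thin.
\end{defn}

If $x$ extends a flank of $s$ then $x(|s|)\neq x(|s|+1)$, so points of $Q$
have no effect on thinness. The point $\bigcup_n\varphi^n(\emptyset)$ defeats
$\varphi$, so $\theta\leq\mathfrak c$. For $x\notin Q$ choose $g_x(s)\geq1$
with $s01^{g_x(s)}\not\subseteq x$. Fewer than $\bb$ of the functions $g_x$
have a common bound modulo finite, so $\bb\leq\theta$.

Let $D$ be the set of dyadic rationals in $(0,1)$. Binary expansion
identifies $2^\omega\setminus Q$ with $(0,1)\setminus D$. As in \cite{HMR},
for $f\in 2^D$ let $\tau_f$ be the order topology enlarged by the rays
$(-\infty,d]$ with $f(d)=0$ and $[d,\infty)$ with $f(d)=1$.

\begin{lem}\label{translate}
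For $X\subseteq 2^\omega\setminus Q$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is thin.
\item[(b)] $X\cap\pi(A)=\emptyset$ for some adequate $A$.
\item[(c)] There are nonempty intervals $I_d$ $(d\in D)$, of the form $(r,d]$
or $[d,r)$, such that each $x\in X$ lies in $I_d$ for only finitely many $d$.
\item[(d)] $D$ is $G_\delta$ in $(X\cup D,\tau_f)$ for some $f\in 2^D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a)$\Rightarrow$(b), put into $A$, for each $s$, the flanks of $s$ which
extend $\varphi(s)$. This works because a point outside $Q$ extends only
finitely many flanks of any one $s$. For the converse, choose
$\varphi(s)\in A$.

The map $s\mapsto 0.s1$ is a bijection onto $D$, and the flanks of $s$
correspond to arbitrarily short intervals adjacent to $0.s1$ on either side.
This gives (a)$\Leftrightarrow$(c).

Given (c), let $f$ record the directions of the $I_d$. The open sets
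$\bigcup_d \big(I_d\cap(d-\frac1n,d+\frac1n)\big)$ witness (d). Conversely,
if $D=\{d_n\colon n\in\omega\}$ is the intersection of decreasing
$\tau_f$-open sets $U_n$, choose $I_{d_n}$ with $I_{d_n}\cap X\subseteq U_n$.
\end{proof}

By (b), Theorem \ref{main1} says that $\hia=\theta$. Clause (d) will not be
used again. Since $((0,1),D)$ is order isomorphic to $(\rr,\mathbb Q)$, it
shows that $\theta$ is the cardinal $\nu$ of \cite[Proposition 2.5]{HMR}.

\begin{prop}\label{upper}
$\hia\leq\theta$.
\end{prop}

\begin{proof}
Let $X\subseteq(0,1)\setminus D$ be a set of size $\theta$ which is not thin.
We may assume that it is dense. Put $a_r=D\cap(0,r)$. The sets $a_r$
$(r\in X\cup D)$ and $a_d\cup\{d\}$ $(d\in D)$ form a chain, which generates
a $\sigma$-centered interval algebra $\cB\subseteq\mathcal P(D)$ of size
$\theta$. Let $\cA$ be the subalgebra generated by the singletons and the
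sets $a_x$ $(x\in X)$. Suppose that $\cA$ is an interval algebra, and order
its Stone space accordingly.

For an ultrafilter $u$ of $\cA$ let
$\rho(u)=\inf(\{x\in X\colon a_x\in u\}\cup\{1\})$. The ultrafilter $u_d$
containing $\{d\}$ has $\rho(u_d)=d$. At most one other ultrafilter $u$ has
$\rho(u)=d$, because such a $u$ contains no singleton and contains $a_x$
exactly when $x>d$.

The point $u_d$ is isolated. So, unless it is one of the two endpoints, it
has two neighbours, and one of them, $v_d$, has $\rho(v_d)\neq d$. Let $I_d$
run from $d$, included, to $\rho(v_d)$, excluded. For the endpoints choose
$I_d$ arbitrarily. Apart from these, $x\in X\cap I_d$ implies
$\{u_d,v_d\}\in\partial a_x$. As $\partial a_x$ is finite, $x$ lies in only
finitely many $I_d$. Hence $X$ is thin, a contradiction.
\end{proof}

\section{The lower bound}

A \emph{cut} of a linear order is a partition into a nonempty lower part and
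a nonempty upper part. It is a \emph{gap} if the lower part has no maximum
and the upper part has no minimum. A \emph{side} of a gap is a nonempty final
segment of its lower part or a nonempty initial segment of its upper part.

\begin{defn}
A linear order is \emph{tame} if, given countably many distinct gaps, one can
choose a side of each so that every point lies in only finitely many of the
chosen sides.
\end{defn}

\begin{lem}\label{small}
Every linear order $C$ of size less than $\theta$ is tame.
\end{lem}

\begin{proof}
Let $\gamma_0,\gamma_1,\dots$ be distinct gaps. Say that a gap \emph{crosses}
a set if the set meets both of its parts. Starting with $C_\emptyset=C$,
divide each convex set $C_s$ into convex sets $C_{s0}<C_{s1}$ as follows. Use
the first $\gamma_k$ which crosses $C_s$, if there is one. Otherwise divide
arbitrarily, keeping both pieces nonempty if $|C_s|\geq2$.

If $\gamma_k$ crosses $C_s$ and is not used at $s$, then it crosses $C_{s0}$
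or $C_{s1}$, while the earlier gap used at $s$ crosses neither. Hence
$\gamma_k$ is used at some node $s_k$ of length at most $k$. Sides are
infinite, so by induction on $m$ the sets $C_{s_k01^m}$ and $C_{s_k10^m}$ are
sides of $\gamma_k$.

For $c\in C$ let $x_c\in2^\omega$ be the branch with $c\in C_{x_c\res n}$ for
all $n$. Some selector $\varphi$ witnesses that $\{x_c\colon c\in C\}$ is
thin, and the sides $C_{\varphi(s_k)}$ are as required.
\end{proof}

Thus $\theta\leq\hia$, and with it Theorem \ref{main1}, follows from the next
result.

\begin{thm}\label{criterion}
Let $\cA$ be a $\sigma$-centered subalgebra of an interval algebra. If every
chain in $\cA$ is tame, then $\cA$ is an interval algebra.
\end{thm}

Fix such an $\cA$, and regard it as the clopen algebra of its Stone space
$Z$. We need two lemmas. The first is due to Heindorf \cite{He}. We prove it
by the uncrossing argument for minimum cuts, which goes back to Gomory and Hu
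\cite{GH}.

\begin{lem}\label{laminar}
Some family $T\subseteq\cA\setminus\{\emptyset\}$ of pairwise comparable or
disjoint sets separates the points of $Z$.
\end{lem}

\begin{proof}
Index by ordinals, as $j_\xi$, the jumps in the Stone space of an interval
algebra containing $\cA$. Give $a\in\cA$ the weight
$w(a)=\bigoplus\{\omega^\xi\colon j_\xi\in\partial a\}$, where $\oplus$ is
the natural sum of ordinals. Then $w(a)=w(b)$ if and only if $b$ is $a$ or
its complement $-a$. Counting each jump separately gives
\begin{equation}\label{sub}
w(a\cap b)\oplus w(-a\cap-b)\leq w(a)\oplus w(b).
\end{equation}
Fix $o\in Z$. For every two distinct points of $Z$, put into $T$ the set of
least weight which separates them and omits $o$.

Suppose that $a$, chosen for $y,z$, and $b$, chosen for $u,v$, are neither
comparable nor disjoint, and that $w(a)\leq w(b)$. All four corners
$\pm a\cap\pm b$ are nonempty. A corner containing $u$ or $v$ separates these
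points and is not $\pm b$, so its weight exceeds $w(b)$. Likewise, a corner
containing $y$ or $z$ has weight exceeding $w(a)$. By \eqref{sub}, applied to
$\pm a$ and $\pm b$, the corners opposite to those of $u$ and $v$ contain
none of $u,v,y,z$. In particular $u$ and $v$ are not in opposite corners. As
$b$ separates them, both lie in $a$ or both lie in $-a$. The two opposite
corners then make up the other one of $a,-a$, which contains $y$ or $z$. This
is a contradiction.
\end{proof}

As $\cA$ is $\sigma$-centered, $Z$ has a dense set
$\{z_n\colon n\in\omega\}$, and $T$ is the union of the chains
$T_n=\{t\in T\colon z_n\in t\}$. As $\cA$ is ccc, each of its chains has
countable cofinal and coinitial subsets. A \emph{block} of a chain
$E\subseteq\cA$ is a set $e'\setminus e$, where $e\subsetneq e'$ are
consecutive in $E$.

\begin{lem}\label{step}
Let $U\in\cA$ be nonempty and $n\in\omega$. There is a chain $E\subseteq\cA$
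of subsets of $U$ such that any two distinct points of $U$ not separated by
$E$ lie in one block of $E$ and are not separated by $T_n$.
\end{lem}

\begin{proof}
A set $t\in T\setminus T_n$ includes no member of $T_n$, so each member of
$T_n$ includes $t$ or misses it. Let $W=U\cap\bigcup(T\setminus T_n)$. Since
$T\setminus T_n$ is a countable union of chains, countably many of its
members cover $W$. So $W$ is the disjoint union of nonempty clopen sets
$V_1,V_2,\dots$ (possibly finitely many), each of which is included in or
disjoint from each member of the chain
\[
C=\{t\cap U\colon t\in T_n\}\cup\{\emptyset,U\}.
\]
Let $\gamma_j$ be the cut of $C$ with upper part
$\{c\colon V_j\subseteq c\}$. We choose $c_j\in C$ so that
\begin{equation}\label{finite}
\text{each $c\in C$ is strictly between $c_j$ and $\gamma_j$ for only
finitely many $j$.}
\end{equation}
If $\gamma_j$ is not a gap, let $c_j$ be adjacent to it. For the distinct
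gaps among the $\gamma_j$, choose sides by tameness, and in each side fix a
monotone sequence converging to its gap. Let $c_j$ be the $j$th term of the
sequence fixed for $\gamma_j$. A given $c$ lies in finitely many of the
sides, and each of the corresponding sequences eventually passes $c$. This
proves \eqref{finite}.

Put $i_j=-j$ if $V_j\subseteq c_j$, and $i_j=j$ otherwise. Order $C\times\zz$
lexicographically, and for $(c,i)\in C\times\zz$ define
\[
e(c,i)=(c\setminus W)\cup\bigcup\{V_j\colon (c_j,i_j)<(c,i)\}.
\]
These sets increase with $(c,i)$, so they form a chain $E$. Fix $(c,i)$. The
equivalence
\[
(c_j,i_j)<(c,i)\iff V_j\subseteq c
\]
holds when $c_j=c$ and $j>|i|$, by the choice of signs. It also holds when
$c_j\neq c$, unless $c$ is strictly between $c_j$ and $\gamma_j$. So $e(c,i)$
differs from $c$ by finitely many of the sets $V_j$, and is therefore clopen.

Each $V_j=e(c_j,i_j+1)\setminus e(c_j,i_j)$ is a block of $E$. Hence two
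distinct points of $U$ not separated by $E$ either lie in one $V_j$, as
required, or both lie outside $W$. The latter is impossible: some $t\in T$
separates them, this $t$ must belong to $T_n$, and then $e(t\cap U,0)$
separates them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We build chains $E_0\subseteq E_1\subseteq\cdots$ in $\cA$ so that any two
distinct points not separated by $E_n$ lie in one block of $E_n$. Let
$E_0=\{\emptyset,Z\}$. To obtain $E_{n+1}$, apply Lemma \ref{step} to $n$ and
each block $U=e'\setminus e$ of $E_n$, and insert between $e$ and $e'$ the
sets $e\cup d$, with $d$ in the resulting chain. The inductive requirement is
preserved, and $E_{n+1}$ separates every pair of points that $T_n$ separates.
So the chain $\bigcup_nE_n$ separates the points of $Z$, and hence generates
$\cA$.
\end{proof}

\section{Comparison with $\bb$ and $\mathfrak s$}

We add a selector by finite approximations. Call $s01^\omega$ and
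$s10^\omega$ the \emph{twins at $s$}. A point has at most one twin. Write
$[t]=\{x\in2^\omega\colon t\subseteq x\}$.

\begin{defn}
$\PP$ consists of the pairs $(\varphi,F)$ such that $\varphi$ is a finite
part of a selector, $F\subseteq 2^\omega$ is finite, and for no
$s\notin\dom\varphi$ does $F$ contain both twins at $s$. We let
$(\psi,G)\leq(\varphi,F)$ if $\psi\supseteq\varphi$, $G\supseteq F$, and
$F\cap[\psi(s)]=\emptyset$ for all $s\in\dom\psi\setminus\dom\varphi$.
\end{defn}

Finitely many conditions with the same $\varphi$ and the same $F\cap Q$ have
a common extension, so $\PP$ is $\sigma$-centered. Any $s\notin\dom\varphi$
can be added to the domain: $F$ omits one of the twins at $s$, and a long
enough initial segment of that twin serves as $\varphi(s)$. Any $x\notin Q$
can be added to $F$. Hence $\PP$ forces that the ground model part of
$2^\omega$ is thin.

Given $\varphi$ with domain $2^{<n}$ and $S\subseteq 2^n$, consider the pairs
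$(\varphi,\{x_t\colon t\in S\})$ with $x_t\in[t]$. They are conditions,
because twins at a node of length at least $n$ agree below $n$. We call this
set of conditions a \emph{box}, and give it the compact topology of
$\prod_{t\in S}[t]$. There are countably many boxes, and their union is dense
in $\PP$. The next lemma adapts Miller's compactness argument for the
eventually different forcing \cite{Mi81}.

\begin{lem}\label{compact}
Let $\dot g$ be a $\PP$-name for an element of $\omega^\omega$ and let $K$ be
a box. There is $h_K\in\omega^\omega$ such that, for all $p\in K$ and
$m\in\omega$, some extension of $p$ forces $\dot g(i)\leq h_K(i)$ for all
$i<m$.
\end{lem}

\begin{proof}
We first check that, for any $q\in\PP$, the set of $p\in K$ compatible with
$q$ is open. Let $(\psi,G)$ extend both $q$ and $p=(\varphi,F)\in K$. Let $N$
be the union of the sets $[\psi(s)]$, $s\in\dom\psi\setminus\dom\varphi$,
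together with the finitely many points outside $G$ which have a twin in $G$.
Then $N$ is closed and misses $F$. Suppose that $(\varphi,F')\in K$ and
$F'\cap N=\emptyset$. Every pair of twins in $G\cup F'$ lies within $G$ or
within $F'$. So $(\psi,G\cup F')$ is a condition, and it extends $q$ and
$(\varphi,F')$.

Now we choose finite sets $R_m\subseteq\PP$ such that every $p\in K$ is
compatible with a member of $R_m$. Let $R_0=\{(\emptyset,\emptyset)\}$. Given
$R_m$, every $p\in K$ is compatible with a condition which extends a member
of $R_m$ and decides $\dot g(m)$. By compactness finitely many such
conditions suffice. Let them form $R_{m+1}$, and let $h_K(m)$ be the largest
value they give to $\dot g(m)$. Each member of $R_m$ then forces
$\dot g(i)\leq h_K(i)$ for all $i<m$.
\end{proof}

We recall the standard preservation theorem. Let $\sqsubset$ be the union of
an increasing sequence of closed relations $\sqsubset_n$ on $\omega^\omega$
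such that all the sets $\{x\colon x\sqsubset_n g\}$ are nowhere dense. A
poset is \emph{$\sqsubset$-good} if for every name $\dot g$ for an element of
$\omega^\omega$ there is a countable $H\subseteq\omega^\omega$ such that
$\Vdash x\not\sqsubset\dot g$ whenever $x\not\sqsubset h$ for all $h\in H$.
Such an $x$ exists by the Baire category theorem, so a good poset adds no
$\sqsubset$-bound for the ground model reals.

\begin{thm}[{\cite{JS}; see \cite[Theorem 6.4.12]{BJ} or
\cite[\S2.1]{Me}}]\label{preserve}
A finite support iteration of ccc $\sqsubset$-good posets is
$\sqsubset$-good.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
The poset $\PP$ is $\leq^*$-good, with $H=\{h_K\colon K\text{ a box}\}$.
Indeed, suppose that $x\not\leq^*h_K$ for all $K$, and that $p$ forces
$x(i)\leq\dot g(i)$ for all $i\geq n$. We may assume that $p$ lies in a box
$K$. Pick $i\geq n$ with $x(i)>h_K(i)$. By Lemma \ref{compact} some extension
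of $p$ forces $\dot g(i)<x(i)$, a contradiction.

Over a model of GCH, iterate $\PP$ with finite support for $\kappa$ steps. By
Theorem \ref{preserve} the $\aleph_1$ ground model reals remain unbounded, so
$\bb=\aleph_1$. Counting names gives $\mathfrak c\leq\kappa$. As $\kappa$ is
regular and uncountable, any set of fewer than $\kappa$ reals is included in
the reals of an intermediate model, and the next step makes it thin. Hence
$\hia=\theta=\kappa$.
\end{proof}

The next inequality gives a second route to the consistency of $\bb<\hia$,
through Shelah's model of $\bb<\mathfrak s$ \cite{Sh}.

\begin{prop}
$\mathfrak s\leq\hia$.
\end{prop}

\begin{proof}
Let $X\subseteq2^\omega$ have size less than $\mathfrak s$. There is an
infinite $N\subseteq\omega$, with $0\in N$, on which every $x\in X$ is
eventually constant. For $s\neq\emptyset$ let $i=s(\max(N\cap|s|))$ and
$\varphi(s)=s\,i\,(1-i)^m$, where $m\geq1$ and $|s|+m\in N$. Choose
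$\varphi(\emptyset)$ arbitrarily. If $x$ extends $\varphi(s)$, it takes
different values at $\max(N\cap|s|)$ and $|s|+m$. For $x\in X$ this happens
for only finitely many $s$. So $X$ is thin.
\end{proof}

\section{An example in ZFC}

A set $L\subseteq\rr$ is a \emph{$\lambda'$-set} if each countable
$S\subseteq\rr$ is $G_\delta$ in $L\cup S$. A Hausdorff gap gives a
$\lambda'$-set of size $\aleph_1$ (see \cite{Mi84}). So Theorem \ref{main3}
is a consequence of the following.

\begin{thm}\label{lambda}
If $L$ is a $\lambda'$-set, then the interval algebra
$\cB\subseteq\mathcal P(\rr)$ generated by the rays $(-\infty,a)$, $a\in L$,
is hereditary.
\end{thm}

\begin{proof}
Every nonempty member of $\cB$ contains a rational, so $\cB$ is
$\sigma$-centered. By Theorem \ref{criterion} it is enough to show that every
chain $C\subseteq\cB$ is tame. Let $C_1,C_2,\dots$ be the lower parts of
countably many gaps of $C$, and put $u_k=\bigcup C_k$.

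Say that $u\subseteq\rr$ has a \emph{step of width $\varepsilon$} at $r$ if
it includes one of the intervals $(r-\varepsilon,r)$, $(r,r+\varepsilon)$ and
misses the other. Two such steps of $u$ are at least $\varepsilon$ apart.
Hence the set $S$ of points where some $u_k$ has a step is countable. Choose
compact sets $F_1\subseteq F_2\subseteq\cdots$ which miss $S$ and cover
$L\setminus S$. Let $B_k$ consist of the members of $\cB$ with a step of
width $1/k$ at a point of $F_k$. The sets $B_k$ increase. The members of
$\cB$ outside $\bigcup_kB_k$ have all their endpoints in $S$, so they can be
listed as $b_1,b_2,\dots$

The set $B_k\cap C_k$ is not cofinal in $C_k$. Otherwise $u_k$ would be the
union of an increasing sequence of sets with steps of width $1/k$ at points
$r_m\in F_k$. Along a subsequence these steps face the same way and $r_m$
converges to some $r\in F_k$. Then $u_k$ has a step at $r$, although
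$F_k\cap S=\emptyset$.

Thus some nonempty final segment of $C_k$ misses
$B_k\cup\{b_1,\dots,b_k\}$. Each member of $C$ lies in only finitely many of
these sides.
\end{proof}

\section{On the definition of adequate sets}

Call $A\subseteq2^{<\omega}$ \emph{adequate$^*$} if for every $s$ there is
$\sigma(s)\in2$ such that $s\,\sigma(s)^m\in A$ for infinitely many $m$. This
is \cite[Definition 1.4]{HMR} as printed. Taking $\kappa>\aleph_1$ below
shows that it cannot be used in Theorem \ref{main1}.

\begin{prop}\label{digit}
In the model built for Theorem \ref{main2}, the $\aleph_1$ ground model
points of $2^\omega\setminus Q$ meet $\pi(A)$ for every adequate$^*$ set $A$.
\end{prop}

\begin{proof}
For $x\in\omega^\omega$ and $g\colon\omega^{<\omega}\to\omega$, let
$x\sqsubset_n g$ mean that
\[
\forall i\geq n\quad
\big(\,x(i)\leq g(x\res i)\ \text{ or }\ x(i+1)\leq g(x\res(i+1))\,\big).
\]
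After enumerating $\omega^{<\omega}$, these relations are of the kind
considered in Theorem \ref{preserve}. The poset $\PP$ is $\sqsubset$-good for
the same reason that it is $\leq^*$-good. If both inequalities fail for $h_K$
at $i$, then by Lemma \ref{compact} every $p\in K$ has an extension forcing
both to fail for $\dot g$. So in the final model, for every $g$ there is a
ground model $x\not\sqsubset g$.

Put $\epsilon_i=i\bmod 2$. For a finite or infinite sequence $t$ of natural
numbers let $\hat t=\epsilon_0^{t(0)+1}\epsilon_1^{t(1)+1}\cdots$. Let $A$ be
adequate$^*$. Call $t\in\omega^{<\omega}$ \emph{marked} if
$\hat t\,\epsilon_{|t|}^m\in A$ for some $m$. Let $g(t)$ be such an $m$ if
$t$ is marked, and $0$ otherwise. Take a ground model $x\not\sqsubset g$.

For each $i$, the definition applied to $s=\widehat{x\res(i+1)}$ shows that
$x\res i$ is marked if $\sigma(s)=\epsilon_i$, and that $x\res(i+1)$ is
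marked otherwise. Hence there are infinitely many $k$ such that $t=x\res k$
is marked and $x(k)>g(t)$. For each of them $\hat t\,\epsilon_k^{g(t)}\in A$
is an initial segment of $\hat x$ of length at least $k$. So
$\hat x\in\pi(A)\setminus Q$.
\end{proof}

\section{An open problem}

The interval algebra of a set $L\subseteq\rr$ is hereditary if $|L|<\hia$ or
if $L$ is a $\lambda'$-set. We do not know an exact condition.

\begin{prob}
Characterize the sets $L\subseteq\rr$ whose interval algebra is hereditary.
Is it enough that $L$ be tame?
\end{prob}

\end{document}
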